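# Compiling Quantum λ-Terms into Circuits with $n^{4/3}$ Calls

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear quantum λ-term that receives $n$ unknown unitary gates as arguments calls each of them once, in an order that may depend on its inputs and measurements. A circuit must fix the order beforehand, and therefore has to repeat calls. The best known translation makes $n^2$ calls and has been conjectured to be asymptotically optimal. We show that, for gates on a bounded number of qubits and constant error, the true cost is $n^{4/3}$ up to logarithmic factors. The upper bound is achieved by a polynomial-time compiler, and the lower bound holds against arbitrary circuits. We also show that $O(n^{3/2})$ calls suffice with no error at all, and that the quantum $n$-switch can be simulated to inverse-polynomial error with $O(n^{1+\delta})$ calls, for every $\delta>0$.

**Keywords:** quantum lambda-calculus, compilation, control flow, quantum switch, query complexity

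## 1 Introduction

Higher-order quantum languages such as the quantum λ-calculus [24] let a program decide at run time what to do next. It can measure a qubit and let the outcome select which function is applied to which. Hardware, by contrast, expects a circuit in which every gate has its place before execution begins.

Chardonnet, Dal Lago, Hoshino and Pistone [6] connect the two settings by compiling a linear quantum λ-calculus through the geometry of interaction. Their circuits are compact when the data dependencies of the term are acyclic, and can be exponentially large otherwise. The difficulty comes from conditionals of function type. They show that some duplication is unavoidable: no circuit with one copy of each of two unknown gates $f,g$ behaves like $\mathtt{if}\ b\ \mathtt{then}\ f\circ g\ \mathtt{else}\ g\circ f$ (see also [10]).

How much duplication is needed? The question has a longer history in the study of causal order. A circuit with $n^2$ calls can apply $n$ unknown gates in an order given as input [12, 1], and Facchini and Perdrix conjectured that essentially $n^2$ calls are necessary [14]. Mothe and Bavaresco [22] recently extended the $n^2$ construction to arbitrary classical control of the order and, for unitary gates, to quantum control. They too conjecture that the quadratic cost is optimal.

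*Contributions.* We answer the question for unitary gates on a bounded number of qubits, which is the setting of [6]. The answer is not quadratic. For each fixed gate dimension, we prove the following bounds on the number of calls.

| Source | Error | Calls | |
|---|---|---|---|
| every term | any fixed $\varepsilon>0$ | $O(n^{4/3}\log^{2/3}n)$ | Theorem 4.1 |
| some terms of size $O(n\log n)$ | any fixed $\varepsilon<1$ | $\Omega(n^{4/3}/\log n)$ | Theorem 5.1 |
| every term | $0$ | $O(n^{3/2})$ | Theorem 6.1 |
| the quantum $n$-switch | $n^{-C}$, any fixed $C$ | $O(n^{1+\delta})$, any $\delta>0$ | Theorem 6.2 |

The first two lines determine the optimal exponent. The upper bounds for terms also hold when the order is under quantum control. Thus the quadratic conjectures of [14, 22], which do not bound the dimension, fail for unitary gates of every fixed dimension, even for exact simulation.

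*Outline.* Section 2 explains where the exponent comes from, and Section 3 fixes the source and target languages. Section 4 presents the compiler, and Section 5 proves the lower bound. Section 6 treats exact compilation and the switch, with proofs in the appendices. Sections 7 and 8 discuss related work and open problems.

## 2 The Problem, Informally

Call an unknown gate a *box*. Consider the term
$$\mathtt{let}\ \langle g,g'\rangle=\big(\mathtt{if}\ b\ \mathtt{then}\ \langle f,f'\rangle\ \mathtt{else}\ \langle f',f\rangle\big)\ \mathtt{in}\ \cdots\tag{1}$$
which exchanges two boxes or leaves them in place. With $O(n\log n)$ such exchanges, a term can permute $n$ boxes arbitrarily [25] and then apply them. The obvious circuit makes $n$ *passes*. Each pass calls boxes $1,\dots,n$ in this order, and only one of its calls is useful.

Small boxes can be learned. With $O(1/\eta)$ calls one obtains an unbiased estimate of accuracy $\eta$, and running the term on the estimates incurs a total error of about $n\eta^2$. Taking $\eta\approx n^{-1/2}$ gives a constant-error circuit with $O(n^{3/2})$ calls. This much follows directly from known results on storing unitaries [27].

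To do better, we use estimates far too coarse for this purpose and repair the result with further calls. The repair consists of small corrections $C_{t,i}$, one for the event that box $i$ is called at time $t$. Arrange them in a grid with rows $t$ and columns $i$. The term asks for their product *row by row*. By linearity, a whole column can be served by one call, so a pass computes their product *column by column*. We show that the first product can be obtained from the second at a cost governed by the sum of the squared corrections, which is about $n\eta^2$ passes. The cost per box is then roughly
$$\eta^{-1}+n\eta^2,$$
which is smallest, and of order $n^{1/3}$, at $\eta=n^{-1/3}$.

The lower bound reflects the same balance. If each box is called at most $R$ times, a layer of slightly more than $R^2$ boxes can implement a gate that the circuit cannot learn. A term can chain almost $n/R^2$ such layers. A pass in the wrong order advances through only a constant number of them, so $R\gtrsim n/R^2$.

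## 3 Terms, Programs and Circuits

We write $[n]=\{1,\dots,n\}$, and $[P]\in\{0,1\}$ for the truth value of a statement $P$. Logarithms are to base 2. The error between two channels is half their diamond-norm distance.

A *term with $n$ boxes* is a term $M$ of the linear calculus $\lambda^Q$ of [6] with free variables
$$f_1,\dots,f_n:\mathtt{qbit}^{\otimes a}\multimap\mathtt{qbit}^{\otimes a},$$
whose other free variables and result have first-order type. An operator needed several times is passed through several variables. Put $d=2^a$. Instantiating the boxes with $U=(U_1,\dots,U_n)\in\mathrm U(d)^n$ makes $M$ denote a channel.

We work with a larger class of sources, the purified form of the circuits with quantum control of causal order of [26].

**Definition 3.1 (Programs).** A *program* consists of finite-dimensional spaces $\mathcal H_{\rm in}$, $\mathcal H_{n+1}=\mathcal H_{\rm out}$ and
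$$\mathcal H_t=\bigoplus_{S\subseteq[n],\ |S|=t-1,\ i\notin S}\mathcal H_{S,i},\qquad \mathcal H_{S,i}=\mathbb C^d\otimes\mathcal M_{S,i}\qquad(1\le t\le n),$$
together with isometries $G_0:\mathcal H_{\rm in}\to\mathcal H_1$ and $G_t:\mathcal H_t\to\mathcal H_{t+1}$. For $1\le t<n$ we require $G_t\mathcal H_{S,i}\subseteq\bigoplus_j\mathcal H_{S\cup\{i\},j}$. Let $O_t(U)$ act as $U_i\otimes I$ on each $\mathcal H_{S,i}\subseteq\mathcal H_t$. The program computes the isometry
$$W(U)=G_nO_n(U)\cdots G_1O_1(U)\,G_0,$$
after which a fixed subsystem may be discarded.

Here $S$ is the set of boxes already used and $i$ is the one being called. Rephasing a box only changes the global phase of $W(U)$. For upper bounds it suffices to simulate $W(U)$ itself.

**Proposition 3.2.** *Every term $M$ with $n$ boxes denotes the same channels as a program. Circuits for its isometries $G_t$ can be computed in time polynomial in $|M|$.*

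*Proof.* Evaluate $M$ by call-by-value, using environments instead of substitution. By linearity, each abstraction is applied at most once in a run. Hence each subterm occurrence is evaluated at most once, and each bound variable is assigned at most once. A run therefore has $O(|M|)$ steps and allocates $O(|M|)$ qubits, and its classical state is a polynomial-size table of values and pointers into $M$. Since the result is first-order, each $f_i$ is applied exactly once.

One step is a polynomial-size circuit that reaches the qubits through controlled swaps. Replace measurements by coherent copies, and retain all past classical states. Let $G_t$ run the machine up to its next call, move the argument to the register $\mathbb C^d$, and record the index of the box. On unreachable states that request no unused box, $G_t$ selects the first unused one. Finally, $G_n$ runs to termination and moves the result to the output register. ∎

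**Definition 3.3 (Circuits).** A *circuit* is a sequence of known quantum operations, possibly with ancillas, measurements and feed-forward, interleaved with calls to the boxes in a fixed order. It *simulates* a term or program with error $\varepsilon$ if it does so for every $U$.

This covers the circuits with conditionals of [6] when every occurrence of a box is counted, because the elimination of conditionals given there duplicates no gate.

Calls are neither controlled nor inverted. Both restrictions can be lifted by known means.

**Lemma 3.4.** *Let $V$ be a box, possibly composed with a known unitary. A circuit can apply controlled-$\lambda^{-1}V$ at one call per use, where $\lambda$ is an unknown eigenvalue of $V$, drawn uniformly with multiplicity once and for all. It can apply the inverse of this controlled gate at $O(d^2)$ calls per use.*

*Proof.* Following [19, 2], keep a maximally mixed spare register, regarded as a random vector from an eigenbasis of $V$. Route the call to the target when the control is $1$, and to the spare register otherwise. The spare register is unchanged, and the effect is $\lambda(I\oplus\lambda^{-1}V)$.

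For the inverse, apply to this gate the algorithm of [8]. It inverts an unknown $D$-dimensional unitary channel exactly and deterministically with $O(D^2)$ calls. ∎

## 4 The Reordering Machine

**Theorem 4.1.** *Let $d\ge2$, $n\ge d^2$ and $0<\varepsilon<1$. Every program is simulated with error $\varepsilon$ by a circuit making*
$$O\Big((nd)^{4/3}\big(\varepsilon^{-1}\log n\big)^{2/3}+n\,\varepsilon^{-2}\log^2n\Big)$$
*calls. For a term $M$ and fixed $d$, such a circuit, with all its other gates taken from those of $\lambda^Q$, can be computed in time polynomial in $|M|$ and $1/\varepsilon$.*

Throughout this section, $U$ and a unit input vector $\psi$ are fixed. An external reference system is treated as an idle part of the program. The parameter $\eta\in(0,1]$ is chosen at the end.

### 4.1 Estimates and Residuals

We use the following result [16, Theorem 1.1]. With $O(d^2/\eta)$ calls to an unknown $Z\in\mathrm U(d)$, and $\mathrm{poly}(d,1/\eta)$ other operations, one can output a unitary $\hat Z$ whose channel has mean squared diamond-norm distance at most $\eta^2$ from that of $Z$. In particular, $\mathbb E\,|\mathrm{tr}(\hat Z^\dagger Z)/d|^2\ge1-\eta^2$.

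**Lemma 4.2.** *After $O(d^2/\eta)$ calls per box, a circuit can hold factorizations $U_i=K_iF_i$ into random unitaries such that:*

1. *the $K_i$ are independent, and $\mathbb E K_i=cU_i$ for a real number $c\in[1-\eta^2,1]$;*
2. *each $K_i$ is known up to a phase;*
3. *controlled-$F_i$ costs one call.*

*Proof.* Treat each box $V=U_i$ separately. Run the estimator on $Z=AVB$, where $A,B$ are independent and Haar random, and put $\hat V=A^\dagger\hat ZB^\dagger$. Then $E:=\hat V^\dagger V=B\hat Z^\dagger ZB^\dagger$. Since $Z$ is Haar random and independent of $B$, the law of $E$ is invariant under conjugation and does not depend on $V$.

Apply Lemma 3.4 to $E$, and set $F_i=\lambda^{-1}E$ and $K_i=\lambda\hat V$. Averaging over $\lambda$ gives $\mathbb E[F_i\mid E]=E\cdot\overline{\mathrm{tr}\,E}/d$. By invariance, $\mathbb EF_i=cI$ with $c=\mathbb E|\mathrm{tr}\,E/d|^2$. Finally, $K_i=VF_i^\dagger$. ∎

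### 4.2 The Grid of Corrections

Let $\psi_t\in\mathcal H_t$ be the state of the true program just before its $t$-th call. It is not random. Define isometries from $\mathcal H_t$ to $\mathcal H_{\rm out}$ by
$$Y_t=G_nO_n(K)\cdots O_{t+1}(K)\,G_t,\qquad J_t=Y_tO_t(K).$$
They complete the run using the estimates. Let $\Pi_{t,i}$ project $\mathcal H_t$ onto $\bigoplus_S\mathcal H_{S,i}$, and put
$$P_{t,i}=J_t\Pi_{t,i}J_t^\dagger,\qquad C_{t,i}=I+J_t\big(O_t(F)-I\big)\Pi_{t,i}J_t^\dagger .$$
The *correction* $C_{t,i}$ is a unitary on $\mathcal H_{\rm out}$. It acts as $F_i\otimes I$ on the range of $P_{t,i}$, and trivially on the orthogonal complement.

Rephasing the $K_j$ multiplies $J_t$ by a scalar on each summand $\mathcal H_{S,i}$, which changes neither $P_{t,i}$ nor $C_{t,i}$. So the circuit knows $P_{t,i}$, and knows coordinates in which $C_{t,i}$ is a controlled $F_i$.

**Lemma 4.3.**

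1. *Distinct projectors $P_{t,i}$ in the same row or the same column are orthogonal.*
2. *Applied row by row, the corrections take $\varphi_0=W(K)\psi$ to $\varphi_n=W(U)\psi$. The correction $C_{t,i}$ adds to the state the vector*
$$y_{t,i}=Y_t\big(O_t(U)-O_t(K)\big)\Pi_{t,i}\psi_t .$$

*Proof.* Orthogonality within a row is clear. For $s<t$ we have $J_s=J_t\,G_{t-1}O_{t-1}(K)\cdots G_sO_s(K)$. The factors after $J_t$ send the range of $\Pi_{s,i}$ into summands $\mathcal H_{S,j}$ with $i\in S$, hence with $j\ne i$. This gives orthogonality within a column.

Put $\varphi_{t-1}=J_t\psi_t$. Since $O_t(K)O_t(F)=O_t(U)$, row $t$ maps this vector to $Y_tO_t(U)\psi_t=\varphi_t$. The corrections in the row act on orthogonal subspaces, so $C_{t,i}$ adds $(C_{t,i}-I)\varphi_{t-1}=y_{t,i}$. ∎

The next lemma says that the increments add like the steps of a random walk.

**Lemma 4.4.** *Let $\mathcal T$ be a set of at most $\eta^{-2}$ rows, and let $b_{t,i}$ be fixed vectors of norm at most $\gamma$. Then*
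$$\Big(\mathbb E\,\Big\|\sum_{t\in\mathcal T,\ i}b_{t,i}\otimes y_{t,i}\Big\|^2\Big)^{1/2}\le3\gamma .$$

*Proof.* Write $y_{t,i}=m_{t,i}+r_{t,i}$, where
$$m_{t,i}=Y_t\big(cO_t(U)-O_t(K)\big)\Pi_{t,i}\psi_t,\qquad r_{t,i}=(1-c)\,Y_tO_t(U)\Pi_{t,i}\psi_t .$$
Within a row, the $r_{t,i}$ are orthogonal and their squared norms sum to $(1-c)^2$. By the triangle inequality, they contribute at most $|\mathcal T|\eta^2\gamma\le\gamma$.

The $m_{t,i}$ are also orthogonal within a row. For $s<t$, let $Z=O_t(K)G_{t-1}\cdots O_{s+1}(K)G_s$, so that $Y_s=Y_tZ$. Then
$$\langle m_{s,i},m_{t,j}\rangle=\Big\langle Z\big(cO_s(U)-O_s(K)\big)\Pi_{s,i}\psi_s,\ \big(cO_t(U)-O_t(K)\big)\Pi_{t,j}\psi_t\Big\rangle .$$
On the range of $\Pi_{s,i}$, the map $Z$ never calls box $i$, and it lands in summands with $i\in S$. If $j=i$, the inner product is therefore zero. If $j\ne i$, it depends on $K_i$ only through the single factor $cU_i-K_i$, so its expectation is zero.

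Finally, $\mathbb E\,(cU_i-K_i)^\dagger(cU_i-K_i)=(1-c^2)I$, so $\sum_i\mathbb E\|m_{t,i}\|^2\le2\eta^2$. The $m_{t,i}$ thus contribute at most $\sqrt{2|\mathcal T|\eta^2}\,\gamma\le2\gamma$. ∎

### 4.3 Changing the Order

The machine rests on the following factorization.

**Lemma 4.5.** *Let $\prec$ and $\lhd$ be strict total orders on a set of at most $2^h$ elements, where $h\ge1$. There are vectors $u,a_g,b_g$ in a real space $\mathbb R^{q}$, with $q=O(4^h)$, such that $\|u\|=2$, $\|a_g\|=1$, $\|b_g\|\le4h$, and for all $f,g$,*
$$\langle a_g,u\rangle=1,\qquad\langle a_g,b_f\rangle=[f\prec g]-[f\lhd g]\,\langle a_g,a_f\rangle.\tag{2}$$

*Proof.* Place the elements, in the order $\prec$, on leaves of a complete binary tree of height $h$ with root $o$. Define the unit vector
$$\alpha_g=\frac{e_o}{\sqrt2}+\frac1{\sqrt{2h}}\sum_ve_v,$$
where $v$ ranges over the $h$ vertices other than $o$ on the path to $g$.

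Fix $f$. The $h$ subtrees hanging off the path to $f$ partition the other leaves. Suppose that $\rho$ is a function with $|\rho|\le1$ and $\rho(f)=0$ that is constant on each of these subtrees, with value $\rho_v$ on the one rooted at $v$. Then
$$\rho(g)=\langle\alpha_g,\beta\rangle\quad\text{for}\quad\beta=\sqrt{2h}\sum_v\rho_ve_v,\qquad\|\beta\|\le\sqrt2\,h .$$
The function $g\mapsto[f\prec g]$ is of this kind. Let $\beta_f$ represent it.

Build vectors $\alpha'_g$ in the same way from $\lhd$. In that tree, $g\mapsto[f\lhd g]\langle\alpha'_g,\alpha'_f\rangle$ is also of this kind. Let $\beta'_f$ represent it. Now take
$$a_g=\alpha_g\otimes\alpha'_g,\qquad u=2\,e_o\otimes e_o,\qquad b_f=\sqrt2\,\beta_f\otimes e_o-\alpha_f\otimes\beta'_f .$$
Equation (2) follows by multiplying out, and $\|b_f\|\le(2+\sqrt2)h$. ∎

Apply the lemma to the pairs $g=(t,i)$, with $h=\lceil2\log n\rceil$. Take $\prec$ to be the row-by-row order and $\lhd$ the column-by-column order.

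Cut the rows into $k\le2n\eta^2+1$ consecutive *segments* of at most $\eta^{-2}$ rows each. Write $\kappa(g)$ for the segment of $g$. Let $\varphi^\kappa$ be the state at the start of segment $\kappa$, that is, $\varphi_0$ plus all increments from earlier segments. In the space $\mathcal A=\mathbb C^k\otimes\mathbb C^q$, put $\bar a_g=e_{\kappa(g)}\otimes a_g$.

A *pass* is the unitary $\mathsf P$ on $\mathcal A\otimes\mathcal H_{\rm out}$ that applies, in the order $\lhd$, the operators
$$I+\bar a_g\bar a_g^\dagger\otimes(C_g-I).$$
By Lemma 4.3(1), the operators in column $i$ act on orthogonal known subspaces, each as $F_i\otimes I$. Together they form a single controlled $F_i$. **A pass therefore costs one call per box.**

Define the *catalyst*
$$z=\sum_\kappa e_\kappa\otimes\Big(u\otimes\varphi^\kappa+\sum_{f:\,\kappa(f)=\kappa}b_f\otimes y_f\Big).$$
Lemma 4.4 gives
$$\mathbb E\|z\|^2\le k\,(2+12h)^2.\tag{3}$$

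**Proposition 4.6.** *There is a unitary $Q$ on $\mathbb C\oplus\mathcal A$, depending only on $n$ and the segments, such that*
$$(Q\otimes I)(\varphi_0\oplus\mathsf Pz)=\varphi_n\oplus z .$$

*Proof.* We first show that $\mathsf Pz=z':=z+\sum_g\bar a_g\otimes y_g$. Inductively, the state just before the operator for $g$ is $z+\sum_{f\lhd g}\bar a_f\otimes y_f$. By (2), its component along $\bar a_g$ is
$$\varphi^{\kappa(g)}+\sum_{f\prec g,\ \kappa(f)=\kappa(g)}y_f .$$
This is exactly the state to which the row-by-row product applies $C_g$. So the operator adds $\bar a_g\otimes y_g$, as required.

Now regard $\varphi_0$ and the $y_g$ as free real variables. The expressions $\varphi_0\oplus z'$ and $\varphi_n\oplus z$ define real linear maps $X'$ and $X$ of these variables. By (2),
$$\langle a_g,b_f\rangle+\langle a_f,b_g\rangle+\langle a_f,a_g\rangle=1$$
for all $f,g$, including $f=g$. Writing $\sigma_\kappa$ for the sum of the $y_g$ in segment $\kappa$, we get
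$$\|z'\|^2-\|z\|^2=\sum_\kappa\big(2\varphi^\kappa\sigma_\kappa+\sigma_\kappa^2\big)=\varphi_n^2-\varphi_0^2 .$$
Thus $X'^{\mathsf T}X'=X^{\mathsf T}X$, and $QX'=X$ for some orthogonal matrix $Q$. Tensoring this identity with $\mathcal H_{\rm out}$ proves the claim. ∎

### 4.4 Soundness and Cost

Proposition 4.6 describes a *transducer* in the sense of Belovs, Jeffery and Yolcu [4]. It performs the desired map when given a catalyst, and returns the catalyst intact. We dispense with the catalyst by their method. For an integer $N$, the machine works as follows.

1. Estimate the boxes as in Lemma 4.2, and apply the known isometry $W(K)$ to the input.
2. Adjoin a register $\mathbb C^N\oplus\mathcal A$ in the state $\omega=N^{-1/2}\sum_{r=1}^Ne_r$.
3. For $r=1,\dots,N$, apply a pass to the summand $\mathcal A\otimes\mathcal H_{\rm out}$, and then apply $Q$ to $\mathbb Ce_r\oplus\mathcal A$.
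4. Discard everything except $\mathcal H_{\rm out}$.

*Proof of Theorem 4.1.* By Proposition 4.6, step 3 maps $(\omega\otimes\varphi_0)\oplus z/\sqrt N$ to $(\omega\otimes\varphi_n)\oplus z/\sqrt N$. It is unitary, so on the actual input $\omega\otimes\varphi_0$ its output is within $2\|z\|/\sqrt N$ of $\omega\otimes\varphi_n$.

Averaging over the estimates and using (3), the trace distance from the ideal output is at most $2(2+12h)\sqrt{k/N}$. This is at most $\varepsilon$ for some $N=O(kh^2/\varepsilon^2)$. Each box is called
$$O\big(d^2/\eta+(1+n\eta^2)\,\varepsilon^{-2}\log^2n\big)$$
times. The choice $\eta^3=d^2\varepsilon^2/(n\log^2n)\le1$ gives the stated bound.

For a term, Proposition 3.2 provides polynomial-size circuits for the $J_t$, controlled by the stored estimates. To measure $P_{t,i}$ coherently, run the circuit for $J_t$ backwards, test its ancillas and the recorded calls, and run it forwards again. To apply column $i$:

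- compute the row $t$, if any, in whose subspace the state lies;
- undo $J_t$, make the controlled call, and redo $J_t$;
- uncompute $t$.

The vectors $\bar a_g$ and the matrix $Q$ have polynomial dimension and are found by linear algebra. The estimator is efficient, and for fixed $d$ Haar sampling to inverse-polynomial precision is efficient too. Run the construction with error $\varepsilon/2$, and approximate the polynomially many known operations over Clifford+$T$ to total error $\varepsilon/2$. ∎

## 5 On the Optimality of the Exponent

**Theorem 5.1.** *There are terms $M_n$ of size $O(n\log n)$, with $n$ single-qubit boxes, such that for every fixed $\varepsilon<1$ any circuit simulating $M_n$ with error $\varepsilon$ makes $\Omega(n^{4/3}/\log n)$ calls.*

Nothing is assumed about the size of the circuit or about its known operations. Adding idle qubits gives the same bound for boxes of any arity.

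### 5.1 The Terms

Let $n$ be large, and let $c_0>0$ be a small constant. Set
$$R=\lfloor c_0n^{1/3}/\log n\rfloor,\qquad K=18R,\qquad s=512R^2,\qquad\ell=\lceil4\log n\rceil,\qquad D=2^\ell .$$

We use the restricted isometry theorem of Haviv and Regev [17, Theorem 1.1] for the Walsh–Hadamard matrix. It provides $\beta_1,\dots,\beta_L\in\{0,1\}^\ell$, with $L=O(s\log^2s\,\log D)$, such that the vectors
$$\chi_x=\big((-1)^{\beta_t\cdot x}\big)_{t\in[L]}\qquad(x\in\{0,1\}^\ell)$$
satisfy
$$\tfrac12L\|v\|^2\le\Big\|\sum_xv_x\chi_x\Big\|^2\le2L\|v\|^2\tag{4}$$
whenever $v$ has at most $s$ nonzero entries. In particular $L\ge s$. Since $L=O(R^2\log^3n)$, we can choose $c_0$ so that $(K+1)L\le n/2$.

The term $M_n$ takes $\ell$ qubits and $O(n\log n)$ bits as inputs. The bits control a permutation network made of exchanges (1), which permutes the boxes. The first $(K+1)L$ boxes in the resulting order form $K+1$ *layers* of $L$ boxes each.

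To apply the $t$-th box of a layer, the term computes $\beta_t\cdot x$ into an ancilla with CNOT gates, applies the box to the ancilla, and repeats the CNOT gates. Between layers it applies a Hadamard gate to each of the $\ell$ qubits. We write $H$ for this operation. The remaining boxes are applied to the ancilla, which is then measured and discarded. The size of $M_n$ is $O(n\log n)$.

Let the $t$-th box of layer $j$ be $\mathrm{diag}(e^{\mathrm i\theta_{j,t}},e^{-\mathrm i\theta_{j,t}})$, and let the remaining boxes be the identity. The term then implements
$$W(\theta)=V_{K+1}H\cdots HV_2HV_1,\qquad V_j=\sum_xe^{\mathrm i\langle\theta_j,\chi_x\rangle}|x\rangle\langle x| .$$

For $\nu\in\mathbb Z^L$, let $X(\nu)=\{x:|\langle\nu,\chi_x\rangle|>L/8\}$.

**Lemma 5.2.** *If $\|\nu\|_\infty\le2R$, then $|X(\nu)|<s$.*

*Proof.* Otherwise, choose $s$ elements of $X(\nu)$. By (4), the matrix with the corresponding columns $\chi_x$ has squared norm at most $2L$. Summing over these elements,
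$$sL^2/64<\sum_x\langle\nu,\chi_x\rangle^2\le2L\|\nu\|^2\le8R^2L^2,$$
which contradicts $s=512R^2$. ∎

### 5.2 Choosing the Order

Suppose that a circuit simulates $M_n$ with at most $nR/2$ calls. At least $n/2$ boxes are then called at most $R$ times each. Call these boxes *light*. Cut the circuit into $K$ consecutive *blocks*, each containing at most $\lfloor n/32\rfloor$ calls.

**Lemma 5.3.** *The layers can be filled with light boxes so that each block makes at most $L/8$ calls to each layer.*

*Proof.* Fill them uniformly at random. The number of calls from a given block to a given layer is a sum of $L$ numbers in $[0,R]$, sampled without replacement from a population with mean at most $1/16$. Chernoff bounds remain valid for such sampling [18, Theorem 4]. The sum therefore exceeds $L/8$ with probability at most $e^{-L/(48R)}\le e^{-R}$. A union bound over the $K(K+1)$ pairs finishes the proof. ∎

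Fix input bits that realize such an assignment.

### 5.3 The Progress of a Circuit

Purify the circuit. Give it one half of a maximally entangled state $\Phi$, whose other half is a *reference* $\mathbb C^D$. Let $\Psi_r(\theta)$ be the state after $r$ blocks.

We regard $\Psi_r$ as a unit vector in the space of square-integrable functions of $\theta$, with the uniform measure. Expand it in the Fourier basis $e^{\mathrm i\sum_j\langle\nu_j,\theta_j\rangle}$, where $\nu_j\in\mathbb Z^L$. A call changes one coordinate of $\nu$ by $\pm1$. All boxes in the layers are light, so $\Psi_r$ is supported on frequencies with $\|\nu_j\|_\infty\le R$ for every $j$.

From now on, $V_j$ and $H$ act **on the reference**, and $x$ denotes a basis state of the reference. Define
$$A_j|\nu,x\rangle=\frac{\langle\nu_j,\chi_x\rangle}{L}\,|\nu,x\rangle,\qquad T_j=V_1HV_2H\cdots V_{j-1}H,$$
with $T_1=I$, and the projectors
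$$P_j^{\le a}=T_j\,\mathbf 1\big[|A_j|\le a\big]\,T_j^\dagger,\qquad P_j^{>a}=I-P_j^{\le a}.$$
The operator $V_j$ shifts $\nu_j$ by $\chi_x$, and so raises $A_j$ by exactly $1$. Informally, $P_j^{>1/4}$ undoes the first $j-1$ layers and tests whether layer $j$ has been applied.

**Lemma 5.4.** *For $0\le r\le K$ we have $\|P_{r+1}^{>1/4}\Psi_r\|\le r\,s/\sqrt D$.*

*Proof.* The state $\Psi_0$ has frequency zero, which settles the case $r=0$. The induction step uses two estimates.

*A block makes little progress within any layer.* A block commutes with $T_j$, because both act pointwise in $\theta$ and on different registers. It leaves $x$ unchanged. By Lemma 5.3, it shifts $\nu_j$ by at most $L/8$ in the $\ell_1$ norm, and so changes $A_j$ by at most $1/8$. Hence
$$\|P_j^{>1/4}\Psi_{r+1}\|\le\|P_j^{>1/8}\Psi_r\|.\tag{5}$$

*A layer cannot be skipped.* We claim that
$$\|P_{j+1}^{>1/8}P_j^{\le1/4}\Psi_r\|\le s/\sqrt D.\tag{6}$$
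Since $T_{j+1}^\dagger=HV_j^\dagger T_j^\dagger$, the left side is the norm of $\mathbf 1[|A_{j+1}|>1/8]\,H\zeta$, where
$$\zeta=V_j^\dagger\,\mathbf 1\big[|A_j|\le1/4\big]\,T_j^\dagger\Psi_r .$$
The operator $T_j^\dagger$ changes neither $\nu_j$ nor $\nu_{j+1}$. So on the support of $\zeta$ we have $\|\nu_j\|_\infty\le R+1$ and $\|\nu_{j+1}\|_\infty\le R$. We also have $A_j\le-3/4$ there, which implies $x\in X(\nu_j)$.

For each fixed $\nu$, only the submatrix of $H$ with rows $X(\nu_{j+1})$ and columns $X(\nu_j)$ is therefore relevant. By Lemma 5.2, its Frobenius norm is at most $s/\sqrt D$. This proves (6).

Combining (5) and (6),
$$\|P_{r+2}^{>1/4}\Psi_{r+1}\|\le\|P_{r+2}^{>1/8}\Psi_r\|\le\|P_{r+1}^{>1/4}\Psi_r\|+s/\sqrt D .\qquad∎$$

*Proof of Theorem 5.1.* For each $\theta$, project the output and reference registers of $\Psi_K(\theta)$ onto the ideal state $(W(\theta)\otimes I)\Phi$. The result has the form
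$$\Psi'(\theta)=(W(\theta)\otimes I)\Phi\otimes g(\theta).$$
Correctness of the circuit gives $\|\Psi_K-\Psi'\|\le\sqrt\varepsilon$. The entries of $W$ have frequencies $\pm1$ in each angle, so $g$ has frequencies at most $R+1$ in each angle.

The matrices $H$ and $V_j$ are symmetric, so $W^{\mathsf T}=T_{K+1}V_{K+1}$. Moving $W$ to the reference, we obtain
$$T_{K+1}^\dagger\Psi'=V_{K+1}(\Phi\otimes g).$$
In $\Phi\otimes g$, the label $x$ is uniform and independent of $\nu$. By Lemma 5.2, the part with $x\in X(\nu_{K+1})$ has squared norm at most $s/D$. On the rest, $|A_{K+1}|\le1/8$ before $V_{K+1}$ is applied, and $A_{K+1}\ge7/8$ afterwards. Hence $\|P_{K+1}^{\le1/4}\Psi'\|\le\sqrt{s/D}$.

Together with Lemma 5.4, this gives
$$1\le\|P_{K+1}^{>1/4}\Psi_K\|+\|P_{K+1}^{\le1/4}\Psi_K\|\le\frac{Ks}{\sqrt D}+\sqrt\varepsilon+\sqrt{s/D}=\sqrt\varepsilon+o(1).$$
This is false for large $n$. The circuit therefore makes more than $nR/2$ calls. ∎

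## 6 Beyond Bounded-Error Compilation of Arbitrary Terms

The conjectures of [14, 22] concern exact simulation, and one might suspect that the savings above come only from allowing error. They do not. As in those works, the known gates of an exact circuit are arbitrary.

**Theorem 6.1.** *Every program is simulated exactly and deterministically by a circuit making $O(d^4n^{3/2})$ calls.*

The idea is to store each box in a quantum state that can apply the box and be returned intact with amplitude $1-O(1/n)$. Symmetry makes this amplitude a known constant, so amplitude amplification removes the error completely. Appendix A gives the proof.

The terms of Section 5 interleave the boxes with gates on $\Theta(\log n)$ qubits. Much less is needed when the boxes are simply composed, as in the *quantum $n$-switch*
$$|\sigma\rangle\otimes\psi\ \longmapsto\ |\sigma\rangle\otimes U_{\sigma(n)}\cdots U_{\sigma(1)}\psi,$$
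where $\sigma$ ranges over permutations and may be in superposition.

**Theorem 6.2.** *Fix $d$ and constants $\delta,C>0$. The quantum $n$-switch is simulated with error $n^{-C}$ by a circuit making $O(n^{1+\delta})$ calls.*

Here a product of boxes is again a $d$-dimensional gate, so it can be estimated in turn. This permits a recursion that is unavailable for general terms. Appendix B gives the proof.

## 7 Related Work

The compiler of [6] treats gates as opaque constants, so Theorem 5.1 applies to it and to any refinement that keeps them opaque. The state of the art for general control of the order is the $n^2$ construction of [22], building on [12, 1]. The quadratic lower bound of [14] is restricted to circuits that only reroute wires, and it uses gates of unbounded dimension. Renner and Brukner [23] solve certain promise problems with subquadratically many calls by exploiting commutation relations promised in advance, without simulating the switch. For non-unitary boxes, simulating quantum control is a different and harder problem [3].

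Several ingredients of our proofs are borrowed.

- Transducers and the removal of the catalyst are due to [4]. They have recently been applied to time-ordered evolution in [7].
- The corrections of Section 4.2 are a discrete interaction picture, as in [21].
- The binary-tree representation of an order is classical, and its logarithmic cost is related to the triangular truncation bounds of [20].
- The lower bound follows the spirit of recording techniques for chains of queries [28, 11], and (6) is an uncertainty principle in the style of [13].
- The stored states of Appendix A follow those of [27].

To our knowledge, the conversion between two orders in Section 4.3 and the four theorems are new.

## 8 Conclusion

For unitary gates of bounded arity and constant error, removing higher-order control flow costs $n^{4/3}$ calls, up to logarithmic factors. Consequently, on such gates, quantum control of causal order can save at most a factor $n^{1/3+o(1)}$ in calls on any bounded-error task, and the $n$-switch at most a factor $n^{o(1)}$.

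Our bounds count calls to the boxes. For terms we show that the number of other gates in Theorem 4.1 is polynomial, but we have not optimized it. We make no claim about noisy boxes. The exponent for exact compilation lies between $4/3$ and $3/2$ and remains open. So does the optimal dependence on $d$: Theorem 4.1 is subquadratic until $d$ approaches $\sqrt n$, but our lower bound does not grow with $d$.

## Appendix A. Proof of Theorem 6.1

By Lemma 3.4, we may assume controlled access to each box and its inverse, at $O(d^2)$ calls per use. The phases introduced by that lemma do not affect the channel of $W(U)$.

**Lemma A.1.** *Let $w\ge2$ be an integer. There are a unitary circuit making $d^2w$ controlled calls to $V\in\mathrm U(d)$, which prepares a state $\pi_V$ from $|0\rangle$, and a known unitary $\mathsf R$, such that*
$$(\langle\pi_V|\otimes I)\,\mathsf R\,(|\pi_V\rangle\otimes I)=\cos\Big(\frac{\pi}{w+1}\Big)\,V .$$

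*Proof.* Put $s_a=\sqrt{2/(w+1)}\,\sin(\pi a/(w+1))$ for $a\in[w]$. Then $\sum_as_a^2=1$ and $\sum_{a<w}s_as_{a+1}=\cos(\pi/(w+1))$.

For $(a_1,\dots,a_d)\in[w]^d$, let $\mu$ be the partition with rows $\mu_j=(d-j)w+a_j$, and set $q_\mu=\prod_js_{a_j}$. Set $q_\mu=0$ for all other $\mu$. Every partition in the support has $|\mu|\le d^2w$.

Write $g^\mu$ for the irreducible representation of $\mathrm U(d)$ indexed by $\mu$, and $d_\mu$ for its dimension. Define
$$f(g)=\sum_\mu q_\mu\,\mathrm{tr}\,g^\mu,\qquad\pi_V(g)=f(Vg^\dagger).$$
The function $\pi_V$ lies in the finite-dimensional space $\mathcal V\subset L^2(\mathrm U(d))$ with orthonormal basis $\sqrt{d_\mu}\,\overline{g^\mu_{xy}}$, where $\mu$ ranges over the support of $q$. In this basis,
$$\pi_V=\bigoplus_\mu q_\mu\,(V^\mu\otimes I)\Phi_\mu,$$
where $\Phi_\mu$ is maximally entangled. Since $V^\mu$ is a subrepresentation of $V^{\otimes|\mu|}$, a known embedding of this unit vector can be prepared with $d^2w$ controlled calls.

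Multiplication by the matrix $g$ is a unitary on $L^2(\mathrm U(d))\otimes\mathbb C^d$. Compress it to $\mathcal V\otimes\mathbb C^d$, and dilate the resulting contraction to a unitary $\mathsf R$ with one extra qubit. Count this qubit, in the state $|0\rangle$, as part of $\pi_V$. The block in the statement is
$$\int|f(Vg^\dagger)|^2\,g\,dg=\Big(\int|f(g)|^2\,g^\dagger\,dg\Big)V .$$
The last integral is a scalar matrix, because $f$ is a class function. By Pieri's rule and the orthonormality of characters, the scalar is
$$\frac1d\sum_{j=1}^d\sum_\mu q_\mu q_{\mu+e_j}=\cos\Big(\frac\pi{w+1}\Big).\qquad∎$$

Take $w=\lceil\pi\sqrt n\,\rceil$ and $c=\cos(\pi/(w+1))$. Then $c^n\ge1-n\pi^2/(2(w+1)^2)\ge1/2$.

Let $B$ be the following unitary circuit.

1. Prepare $\pi_{U_1}\otimes\cdots\otimes\pi_{U_n}$.
2. Run the program, replacing each call to box $i$ by $\mathsf R$ on the $i$-th stored state and the argument. This is a known isometry, which we extend to a unitary.
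3. Undo the preparation.

Let $\Pi$ and $\Pi'$ be the known projectors onto $|0\rangle\otimes\mathcal H_{\rm in}$ and $|0\rangle\otimes\mathcal H_{\rm out}$. Along every path through the summands $\mathcal H_{S,i}$, each stored state is used exactly once. Lemma A.1 therefore gives $\Pi'B\Pi=c^nW(U)$.

Since $c$ is known, we can rotate one more ancilla so that $A:=\Pi'B\Pi=W(U)/2$. One round of oblivious amplitude amplification [5] now yields
$$\Pi'B\,(2\Pi-I)\,B^\dagger\,(2\Pi'-I)\,B\,\Pi=4AA^\dagger A-3A=-W(U).$$
The right side is an isometry, so this circuit implements $W(U)$ with certainty. It contains six preparations or inverse preparations, and thus makes $O(d^4\sqrt n)$ calls per box. ∎

## Appendix B. Proof of Theorem 6.2

We again assume controlled access to the boxes and their inverses. Constants in this appendix may depend on $d$ and on the integers $p,r$ below, and $\tilde O$ hides logarithmic factors.

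A *round* applies, on disjoint registers, one controlled call to each box or one controlled call to each inverse. A unitary circuit *cleanly implements* $V$ with error $e$ if it maps $\psi\otimes|0\rangle$ to within $e$ of $V\psi\otimes|0\rangle$ for every unit vector $\psi$. Its inverse and its controlled version then cleanly implement $V^\dagger$ and controlled-$V$ with the same error.

It suffices to cleanly implement $U_n\cdots U_1$ with error $n^{-C}$ in $O(n^\delta)$ rounds. Indeed, conjugating each round by a permutation of its registers, controlled by $\sigma$, then gives the switch.

**Lemma B.1.** *Fix $p\ge1$. For every $L\ge2$ there is a circuit with $O(\log^pL)$ rounds on $L$ boxes $E_1,\dots,E_L$ with the following property. If $\|E_j-I\|\le\eta\le1/L$ for all $j$, it cleanly implements $E_L\cdots E_1$ with error $O((L\eta)^{p+1}\log^pL)$.*

*Proof.* Put $\Delta_j=E_j-I$, $\tau=(L\eta)^{p+1}$ and $h=\lceil\log L\rceil$. Say that a matrix has *weight* $w$ if, after division by $w$, it is the block of a circuit obtained by fixing the ancillas to $|0\rangle$ at input and output. For a product, weights multiply and numbers of rounds add. For a linear combination, weights add after multiplication by the absolute values of the coefficients [9], and the summands share their rounds.

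*Sums.* Let $v$ be a unit vector, $S\subseteq[L]$ and $\xi\in[0,1]$. The scalar
$$\prod_{j\in S}\big(1+\xi\langle v|\Delta_j|v\rangle\big)$$
has weight $1$ in one round. To see this, prepare each target in $v$ and each control in $\sqrt{1-\xi}\,|0\rangle+\sqrt\xi\,|1\rangle$, make the calls, and project onto the same states.

Interpolation at $\xi=0,1/p,\dots,1$ extracts the linear coefficient $\sum_{j\in S}\langle v|\Delta_j|v\rangle$ with error $O(\tau)$ and weight $O(1)$. By polarization, there are finitely many fixed vectors $v$ and matrices $M_v$ such that $\Delta=\sum_v\langle v|\Delta|v\rangle M_v$ for all $\Delta$. Hence, for every $z\in\{0,\pm1\}^L$, the matrix $\Sigma(z)=\sum_jz_j\Delta_j$ is approximated within $O(\tau)$, with weight $O(1)$, in one round.

*Ordered sums.* Up to an error $O(\tau)$, the product $E_L\cdots E_1$ equals $I+\sum_{k=1}^pD_k$, where
$$D_k=\sum_{j_1<\dots<j_k}\Delta_{j_k}\cdots\Delta_{j_1}.$$
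Write $j-1$ with $h$ binary digits. For each position $l$, give independent random signs to the prefixes of length $l-1$. Let $\rho_l^b(j)$ be the sign of the prefix of $j-1$ if its $l$-th digit is $b$, and $0$ otherwise. Then
$$[j<j']=\sum_{l=1}^h\mathbb E\big[\rho_l^0(j)\,\rho_l^1(j')\big].$$
Apply this identity independently to the $k-1$ inequalities in $D_k$. It expresses $D_k$ as a linear combination of products $\Sigma(z^k)\cdots\Sigma(z^1)$, with $z^1,\dots,z^k\in\{0,\pm1\}^L$ and total coefficient $h^{k-1}$.

We thus obtain, in $p$ rounds, a matrix $M$ of weight $w=O(h^p)$ within $e=O(h^p\tau)$ of $E_L\cdots E_1$. We may assume $e\le1/2$, since otherwise the claim is trivial.

*Amplification.* Increase $w$ by at most a constant factor so that $w\ge3$ and $(2q+1)\arcsin(1/w)=\pi/2$ for an integer $q=O(w)$. Apply $q$ steps of oblivious amplitude amplification. These act independently on the singular vectors of $M$ [15], sending a singular value $\varsigma$ to the amplitude $\sin((2q+1)\arcsin(\varsigma/w))$, up to a known common sign.

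Since $|\varsigma-1|\le e$, the angle is $\pi/2+O(e)$. The circuit therefore cleanly implements the unitary polar factor of $M$ with error $O(e)$. That factor is within $2e$ of $E_L\cdots E_1$. ∎

We may assume that $C$ is an integer and $n$ is large. Fix an integer $r>4/\delta$, and set
$$L=\lceil n^{1/r}\rceil,\qquad p=r(C+7),\qquad\eta=L^{-2}.$$
Let $K=O(\log^pL)$ be the number of rounds in Lemma B.1. Pad the boxes with identities, and place them on the leaves of a complete $L$-ary tree of height $r$. For a node $v$, let $V_v$ be the ordered product of the boxes below it.

*Estimates.* Hadamard tests on the entries of a unitary $V$, followed by rounding to a finite net of unitaries, give an estimate $\hat V$ with $\|\hat V-V\|\le\eta$. By Hoeffding's inequality, $m=O(L^4\log L)$ controlled calls make the failure probability at most $L^{-2p-2}$. Run this procedure coherently, and let $\pi(V)$ be the state it prepares. Each node $v$ other than the root has a register intended to hold $\pi(V_v)$.

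*A circuit for each node.* Let $v$ have children with products $V_1,\dots,V_L$ and estimates $\hat V_1,\dots,\hat V_L$. Put $B_j=\hat V_j\cdots\hat V_1$, with $B_0=I$, and $E_j=B_j^\dagger V_jB_{j-1}$. Then
$$V_v=B_LE_L\cdots E_1,$$
and $\|E_j-I\|\le\eta$ when the estimates are accurate.

Apply Lemma B.1 followed by $B_L$, with the known gates controlled by the estimate registers. The part of the children's joint state on which some estimate is inaccurate has norm at most $\sqrt L\,L^{-p-1}$. So, given exact calls to the children, this circuit applies $V_v$ and restores the children's states $\pi(V_j)$ and its own ancillas, with error $\tilde O(L^{-p})$.

Define $\mathcal C_v$ by recursively replacing these calls with the circuits of the children. At a leaf, $\mathcal C_v$ is the box itself. Nodes of equal height involve disjoint boxes and have circuits of the same shape, so they can share their rounds. A circuit at height $j$ uses $K^j$ rounds.

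Let $e_j$ be its error when all strict descendants hold their intended states. With exact calls to the children, the circuit at $v$ never touches the registers used internally by the children's circuits. We can therefore replace its at most $KL$ calls one at a time, and obtain
$$e_j\le\tilde O(L^{-p})+KL\,e_{j-1},\qquad e_0=0 .$$
Hence $e_j=\tilde O(L^{r-p})$ for all $j\le r$.

*The whole circuit.* Prepare the states $\pi(V_v)$ from the leaves upwards, using the circuits $\mathcal C_v$. Apply the circuit of the root to the input. Then undo the preparations from the top down.

If every use of a circuit $\mathcal C_v$ in this procedure were exact, it would cleanly implement $U_n\cdots U_1$ with no error. There are at most $2rmL^r+1$ such uses, so the total error is
$$\tilde O(L^{4+2r-p})\le\tilde O(n^{-C-1})\le n^{-C}.$$
The number of rounds is at most $(2rm+1)K^r=\tilde O(n^{4/r})=O(n^\delta)$, and each round costs $O(n)$ calls. ∎
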